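\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\sep}{{\textup{sep}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\HH}{H}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
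\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Flat descent on the moduli space of curves over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that flat descent cuts out exactly the rational points among the nonisotrivial adelic points of the moduli space of curves over a global function field. That is, nonisotrivial curves over the completions come from one global curve if and only if the $p$-power torsion of the Jacobians of their covers does. A single cover, whose degree depends only on the genus and the characteristic, is enough.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global field of characteristic $p>0$, and for each place $v$ let $C_v/K_v$ be a smooth projective geometrically connected curve of genus $g\ge2$. If the $C_v$ are the localizations of a curve over $K$, then the torsion of the Jacobians of their \'etale covers also comes from $K$. We call this condition \emph{surviving flat descent}, and we show that for nonisotrivial curves it is sufficient.

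\begin{Theorem}\label{thm:Mg}
Suppose that at least one $C_v$ is not isotrivial. Then $(C_v)_v$ survives flat descent if and only if there is a curve $C/K$ with $C_{K_v}\simeq C_v$ for every $v$.
\end{Theorem}

We give the precise definition for hyperbolic curves of any type $(g,r)$. Such a curve $U$ over a field $F$ is the complement of an \'etale divisor of degree $r$ in a smooth projective geometrically connected curve of genus $g$, where $2g-2+r>0$. Fix a prime $\ell\ge5$ different from $p$. Starting from $U_{F^\sep}$, pass twice to the maximal abelian \'etale cover of exponent $\ell$, and let $Y$ be the smooth completion of the result. Let
\begin{equation}\label{eq:tower}
X_m\longrightarrow X\longrightarrow Y
\end{equation}
be the tower in which $X\to Y$ and $X_m\to X$ are the maximal abelian \'etale covers of exponents $\ell$ and $\ell^m$. The function field of $X_m$ is Galois over that of $U$. The Galois group is an extension of $G_F=\Gal(F^\sep/F)$ by a finite $\ell$-group, and it acts semilinearly on the group scheme $\Jac(X_m)[p^n]$.

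A \defi{torsion datum} over $F$ is a surjection of profinite groups $\Pi\to G_F$ with finite kernel, together with a finite commutative group scheme over $F^\sep$ on which $\Pi$ acts semilinearly. We write $\bT_{m,n}(U)$ for the datum just constructed. A datum $\bT=(\Pi,G)$ over $K$ has localizations $\bT_{K_v}=(\Pi\times_{G_K}G_{K_v},\,G_{K_v^\sep})$, where the second entry is the base change of $G$. We say that $(U_v)_v$ \defi{survives flat descent} if for all $m,n\ge1$ there is a datum $\bT$ over $K$ with $\bT_{K_v}\simeq\bT_{m,n}(U_v)$ for every $v$.

Theorem~\ref{thm:Mg} follows from a sharper statement, which needs only one cover and applies to any set of places, even a single one. Call $U/F$ a \defi{$p^n$-th twist} if $U_{F^\sep}\simeq U_0^{(p^n)}$ for a hyperbolic curve $U_0/F^\sep$.

\begin{Theorem}\label{thm:uniform}
There is an integer $m=m(g,r,p,\ell)$ with the following property. Let $\Sigma$ be a nonempty set of places of a global field $K$ of characteristic $p$, and let $n\ge1$. For $v\in\Sigma$ let $U_v/K_v$ be hyperbolic curves of type $(g,r)$, not all of which are $p^n$-th twists. Suppose there is a torsion datum $\bT$ over $K$ with $\bT_{K_v}\simeq\bT_{m,n}(U_v)$ for all $v\in\Sigma$. Then there is a hyperbolic curve $U/K$ with $U_{K_v}\simeq U_v$ for all $v\in\Sigma$.
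\end{Theorem}

For points on a fixed nonisotrivial curve of genus at least $2$, Creutz and Voloch \cite{CV} showed that descent along the flat torsors coming from the Jacobian, and hence the Brauer-Manin obstruction, cuts out the rational points. Their work builds on \cite{PV}, and \cite{Creutz} treats subvarieties of abelian varieties without isotrivial quotient. In these results the variety carrying the points lies in an abelian variety given over $K$. Here the curve is itself the unknown, and no abelian variety over $K$ is given.

The question for the moduli space $\cM_g$ was studied over number fields by Patrikis, Voloch and Zarhin \cite[\S6]{PVZ}. They showed that sufficiency of finite descent for the spaces $\cM_g$ would imply the same for all curves of genus at least $2$, as conjectured in \cite{Stoll}. For moduli of abelian varieties they obtained positive results assuming the Hodge, Tate, Fontaine-Mazur and Grothendieck-Serre conjectures. In characteristic $0$ the datum $\bT_{m,n}(C)$ is determined by the arithmetic fundamental group of $C$, so our condition would be part of finite descent on $\cM_g$. In characteristic $p$ we retain the whole group scheme, as is done in \cite{PV,CV}. Theorem~\ref{thm:Mg} settles this function field form of the question for nonisotrivial curves, unconditionally. The corresponding statement at a single place for abelian varieties is false (Remark~\ref{rem:Ag}).

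As in \cite{AV,CV}, we begin by differentiating. The $p$-torsion of a Jacobian determines its Kodaira-Spencer form and its Hasse-Witt operator. The new ingredient, Proposition~\ref{prop:rel}, says that the linear relations among the Frobenius iterates of these forms, taken over the abelian covers of $X$, determine the curve. The use of abelian covers of degree prime to $p$ together with Raynaud's theorem \cite{Raynaud} is familiar from work on fundamental groups such as \cite{Tamagawa}. Our proof that the relations determine a subvariety of an abelian variety was suggested by the Fourier-Mukai theory of Cartier modules in \cite{HP}, though we do not use the results of that paper.

We prove nothing for number fields or for isotrivial curves, and we do not show that \'etale descent alone suffices. The integer $m$ comes from a compactness argument, and we give no explicit value.

\section{Curves with the same Frobenius relations}\label{sec:rel}

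Fix $h\ge2$ and put $P=(\Z/\ell)^{2h}$. Let $M/\F_p$ be the moduli space of smooth projective curves $Y$ of genus $h$ with an isomorphism between $P$ and the geometric $\pi_1(Y)^{\textup{ab}}/\ell$. These objects have no nontrivial automorphisms, and $M$ is a smooth quasi-projective scheme with tangent spaces $\HH^1(Y,T_Y)$; see \cite[\S5]{DM} and \cite[\S1]{OS}. Write $\Fr$ for the Frobenius endomorphism of $M$. Two points $y_1,y_2$ are \defi{Frobenius equivalent} if $\Fr^a y_1=\Fr^b y_2$ for some $a,b\ge0$.

In this section $E$ is an algebraically closed field of characteristic $p$. A point $y\in M(E)$ amounts to a connected \'etale $P$-cover $X\to Y$. The curve $X$ is not hyperelliptic: otherwise a nontrivial element of $P$ would preserve a fibre of the double cover and, having odd order, would fix a point. So by Noether's theorem \cite{SD} the maps
\begin{equation}\label{eq:noether}
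\operatorname{Sym}^j\HH^0(X,\omega_X)\longrightarrow\HH^0(X,\omega_X^j)
\end{equation}
are surjective for all $j\ge1$.

Let $\xi$ be a tangent vector at $y$. We identify it with its image under the pullback $\HH^1(Y,T_Y)\to\HH^1(X,T_X)$, which is injective because $p\nmid |P|$. For $L\in\Pic^0(X)$ set
\[
R_L=\HH^1(X,L)\otimes\HH^1(X,L^{-1}).
\]
By Serre duality this is the space of bilinear forms on $\HH^0(\omega_X\otimes L^{-1})\times\HH^0(\omega_X\otimes L)$. Let $\kappa_L\in R_L$ be the form $(\alpha,\beta)\mapsto\langle\xi,\alpha\beta\rangle$. Absolute Frobenius gives $p$-linear maps $\Phi\colon R_L\to R_{L^p}$, and we define
\[
\Rel_n(L)=\Bigl\{(c_0,\dots,c_n)\in E^{n+1}:\ \sum_{i=0}^n c_i\,\Phi^i\bigl(\kappa_{L^{p^{n-i}}}\bigr)=0\ \text{ in }R_{L^{p^n}}\Bigr\}.
\]

\begin{Definition}
Two pairs $(y_1,\xi_1)$ and $(y_2,\xi_2)$, with $P$-covers $X^{(1)}$ and $X^{(2)}$, \defi{agree to level $m$} if there is a $P$-equivariant isomorphism $\phi\colon\Pic(X^{(1)})[\ell^m]\to\Pic(X^{(2)})[\ell^m]$ such that $\Rel_n(L)=\Rel_n(\phi L)$ for all $L$ and all $n\le m$.
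\end{Definition}

\begin{Proposition}\label{prop:rel}
There is an integer $m=m(h,p,\ell)$ such that, over any $E$, if $(y_1,\xi_1)$ and $(y_2,\xi_2)$ agree to level $m$ and $\xi_1,\xi_2$ are nonzero, then $y_1$ and $y_2$ are Frobenius equivalent.
\end{Proposition}

We prove this after four lemmas. First we describe the vectors $\Phi^i\kappa_L$ on the surface $S=X\times X$. Let $\Delta$ be the diagonal, let $J=\Jac(X)$, and let $\delta\colon S\to J$ be the difference map. We identify $\Pic^0(J)$ with $\Pic^0(X)$, and line bundles on abelian varieties are always rigidified at $0$. Then $\delta^*L=L\boxtimes L^{-1}$ is trivialized along $\Delta$, and $R_L=\HH^2(S,\delta^*L)$.

View $\xi$ as a class in $\HH^1(S,\cO(\Delta)/\cO)$. For $Q$ a power of $p$, its $Q$-th power lies in $\HH^1(S,\cO(Q\Delta)/\cO)$. Given a line bundle $N$ on $S$ and $s\in\HH^0(Q\Delta,N)$, multiply this class by $s$ and apply the coboundary for $N\subset N(Q\Delta)$. We obtain
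\[
[s]_Q\in\HH^2(S,N).
\]
This construction is linear in $s$, commutes with multiplication by global sections of line bundles, and applies to families of line bundles. Choosing the sign in $\cO(\Delta)/\cO\simeq T_X$ suitably, we have
\begin{equation}\label{eq:bracket}
\kappa_L=[1]_1,\qquad \Phi[s]_Q=[s^p]_{pQ}.
\end{equation}
Thus $\Phi^i\kappa_L=[e_{L,i}]_{p^i}$, where $e_{L,i}$ is the trivialization of $\delta^*L^{p^i}$ on $p^i\Delta$ given by the $p^i$-th power of any local extension of $1$. It depends algebraically on $L$.

Suppose that $N=\omega_S$ and that $s$ vanishes to order at least $Q-1$ along $\Delta$, so that it defines $\rho\in\HH^0(X,\omega_X^{Q+1})$. Let $\xi^Q\in\HH^1(X,T_X^Q)$ be the Frobenius pullback of $\xi$. Then
\begin{equation}\label{eq:leading}
[s]_Q\ \text{ is the image of }\rho\,\xi^Q\text{ under }\HH^1(X,\omega_X)\xrightarrow{\ \sim\ }\HH^2(S,\omega_S).
\end{equation}

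The first lemma is of a kind familiar in the theory of tight closure.

\begin{Lemma}\label{lem:tight}
Suppose $\xi\ne0$, and let $\rho\in\HH^0(X,\omega_X^c)$ be nonzero. Then $\rho\,\xi^q\neq0$ in $\HH^1(X,T_X^{q-c})$ for every sufficiently large power $q$ of $p$.
\end{Lemma}

\begin{proof}
Let $D=\sum D_x\,x$ be the divisor of $\rho$, and take $q=p^n>\max(4c,\deg D)$. Represent $\xi$ by principal parts, that is, by rational sections $z_x$ of $T_X$, one for each $x\in X$ and almost all zero. If $\rho\,\xi^q=0$, there is a rational section $u$ of $T_X^q$ such that $z_x^q-u$ has a pole of order at most $D_x$ at each $x$.

We show by induction on $i\le n$ that $u=u_i^{p^i}$ for a rational section $u_i$ of $T_X^{q/p^i}$. Suppose this holds for some $i<n$. Then $z_x^{q/p^i}-u_i$ has a pole of order at most $D_x/p^i$ at $x$. The bundle $T_X^{q/p^i}$ has a canonical connection $\nabla$ whose horizontal rational sections are the $p$-th powers. So $\nabla u_i$ is a rational section of $T_X^{q/p^i}\otimes\omega_X$ with a pole of order at most $2D_x/p^i$ at each $x$. Since
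\[
\deg(T_X^{q/p^i}\otimes\omega_X)+\frac{2\deg D}{p^i}=\frac{p^i-q+2c}{p^i}\,\deg\omega_X<0,
\]
we get $\nabla u_i=0$, which completes the induction. Finally $z_x-u_n$ has a pole of order at most $D_x/q<1$ at each $x$. This says that $\xi=0$.
\end{proof}

Let $A$ be an abelian variety with dual $Z$, let $q$ be a power of $p$, and let $\cV_q$ be the vector bundle on $Z$ with fibres $\HH^0(A[q],L)$. For $N\in Z$, the isomorphism $N^q\simeq[q]^*N$ gives a trivialization $s_N\in\HH^0(A[q],N^q)$. These form a section $s$ of $[q]^*\cV_q$.

\begin{Lemma}\label{lem:span}
Let $b$ be a map from $\cV_q$ to a vector bundle, defined on an open subset of $Z$. If $([q]^*b)(s)=0$, then $b=0$.
\end{Lemma}

\begin{proof}
Let $L=N^q$ be a point of the open subset. The scheme theoretic fibre of $[q]$ over $L$ is $N+Z[q]$. The restriction of $s$ to this fibre is
\[
s_N\cdot\varepsilon\in\HH^0(A[q],L)\otimes\cO(Z[q]),
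\]
where $\varepsilon\in\cO(A[q])\otimes\cO(Z[q])$ is the Weil pairing or its inverse. This pairing identifies $Z[q]$ with the Cartier dual of $A[q]$ \cite[\S15]{Mumford}, so $\varepsilon$ is a nondegenerate tensor. As $b_L\otimes1$ kills $s_N\cdot\varepsilon$, we have $b_L=0$.
\end{proof}

In the next two lemmas $S_j$, $\Delta_j$, $J_j$ and $\delta_j$ are attached to $X^{(j)}$.

\begin{Lemma}\label{lem:surface}
Suppose $(y_1,\xi_1)$ and $(y_2,\xi_2)$ agree to every level and $\xi_1,\xi_2$ are nonzero. Then there are an abelian variety $A$ with an action of $P$ and equivariant homomorphisms $\iota_j\colon J_j\to A$ with finite kernel such that $\iota_1\delta_1(S_1)=\iota_2\delta_2(S_2)$.
\end{Lemma}

\begin{proof}
An inverse limit of nonempty finite sets is nonempty. So there is an equivariant isomorphism $\phi$ between the groups of $\ell$-power torsion line bundles which preserves every $\Rel_n$. Let $Z\subset\Pic^0(J_1)\times\Pic^0(J_2)$ be the Zariski closure of its graph. The graph is a divisible group, so $Z$ is a $P$-stable abelian subvariety. It surjects onto both factors, because $\ell$-power torsion is dense. Let $A$ be the dual of $Z$. The duals $a_j\colon J_j\to A$ of the projections are equivariant and have finite kernel.

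\emph{Step 1: a rational linear map.} On a dense open subset of $Z$ the spaces $R_{a_j^*L}$ form a vector bundle $R_j$. The vectors $\Phi^i\kappa_{a_j^*L}$ form a rational section $v_{j,i}$ of $[p^i]^*R_j$. Let $\cK_0\subset\cK_1\subset\cdots$ be copies of the function field of $Z$, each embedded in the next by $[p]^*$, and let $\cK$ be their union. Then $v_{j,i}\in R_j\otimes\cK_i\subset R_j\otimes\cK$.

For fixed $n$, the vectors $v_{j,0},\dots,v_{j,n}$ define a map $\cO^{n+1}\to[p^n]^*R_j$ whose kernel at $L$ is $\Rel_n(a_j^*L)$. These two maps, and the resulting map to $[p^n]^*(R_1\oplus R_2)$, have constant rank on a dense open set. That set meets the graph of $\phi$, where the three ranks are equal. Hence the sequences $(v_{1,i})_i$ and $(v_{2,i})_i$ satisfy the same linear relations over $\cK$. There is therefore a linear map $\theta\colon R_1\otimes\cK\to R_2\otimes\cK$ with $\theta(v_{1,i})=v_{2,i}$ for all $i$.

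The finitely many matrix entries of $\theta$ lie in some $\cK_d$. So $\theta$ is a map of vector bundles $[p^d]^*R_1\to[p^d]^*R_2$ on a dense open set $Z^\circ\subset Z$. Put $\iota_j=p^da_j$ and $\epsilon_j=\iota_j\delta_j$. The fibre of $[p^d]^*R_j$ at $L$ is $\HH^2(S_j,\epsilon_j^*L)$.

\emph{Step 2: all local sections.} We claim that for every $q=p^n$, every $L\in Z^\circ$ and every $u\in\HH^0(A[q],L)$,
\begin{equation}\label{eq:theta}
\theta_L[\epsilon_1^*u]_{p^dq}=[\epsilon_2^*u]_{p^dq}.
\end{equation}
Pullback by $[p^dq]$ carries the maximal ideal of $\cO_{A,0}$ into its $p^dq$-th power. So $\epsilon_j$ maps the divisor $p^dq\Delta_j$ into $A[q]$, and $u\mapsto[\epsilon_j^*u]_{p^dq}$ defines a map $b_j\colon\cV_q\to[p^d]^*R_j$ on $Z^\circ$.

For $N\in Z$, both $\epsilon_j^*s_N$ and $e_{a_j^*N,\,d+n}$ trivialize $\epsilon_j^*N^q$ on $p^dq\Delta_j$. Their ratio is a regular function on $p^dq\Delta_j\times Z$, so it is independent of $N$. It equals $1$ when $N$ is trivial, hence for all $N$. It follows that $([q]^*b_j)(s)=v_{j,d+n}$. Lemma~\ref{lem:span} applied to $\theta b_1-b_2$ now gives \eqref{eq:theta}.

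\emph{Step 3: the images coincide.} The surfaces $W_j=\epsilon_j(S_j)$ are irreducible and contain $0$. Suppose $W_2\not\subset W_1$, and choose $f\in\cO_{A,0}$ vanishing on $W_1$ but not on $W_2$.

Choose $Q=p^a$ with $a\ge d$ such that the $a$-fold relative Frobenius of $J_2$ kills the identity component $H$ of $\ker\iota_2$. The $Q$-th power of any element of $\cO_{J_2,0}$ then comes from $J_2/H$. The map $J_2/H\to A$ is unramified. So this $Q$-th power is congruent, modulo any given power of the maximal ideal $\fm\subset\cO_{J_2,0}$, to an element of $\iota_2^*\cO_{A,0}$.

Raynaud's theorem \cite[Th\'eor\`eme 4.1.1]{Raynaud} says that, for any smooth projective curve over $E$, Frobenius $\HH^1(L)\to\HH^1(L^p)$ is bijective for all $L$ in a dense open subset of $\Pic^0$. Since $\iota_2^*\colon Z\to\Pic^0(J_2)$ is surjective, we can choose $N\in Z$ such that $N^Q\in Z^\circ$ and $\Phi^a$ is injective on $R_{\iota_2^*N}$. Let $\tau$ generate $N$ near $0$.

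Let $q'$ be a power of $p$ and let $x\in\cO_{J_2,0}$. Choose $x'\in\cO_{A,0}$ with $\iota_2^*x'\equiv x^Q\pmod{\fm^{Qq'}}$. Apply \eqref{eq:theta} with $q=Qq'/p^d$ and $L=N^Q$, taking $u=(f\tau)^Qx'$ on the identity component of $A[q]$ and $u=0$ on the other components. The left side vanishes, since $\epsilon_1^*f=0$. By \eqref{eq:bracket} the right side is $\Phi^a[\epsilon_2^*(f\tau)\,\delta_2^*x]_{q'}$. Therefore
\begin{equation}\label{eq:vanish}
[\epsilon_2^*(f\tau)\,\delta_2^*x]_{q'}=0\qquad\text{for all $q'$ and all $x\in\cO_{J_2,0}$.}
\end{equation}

Write $\omega$ for the canonical bundle of $X^{(2)}$. As $R_{\iota_2^*N}\neq0$, there is a nonzero global section $w$ of $\omega_{S_2}\otimes\epsilon_2^*N^{-1}$. The product $w\,\epsilon_2^*(f\tau)$ is a nonzero section of $\omega_{S_2}$ on a neighbourhood of $\Delta_2$. Let $c$ be its order along $\Delta_2$, and let $0\neq\rho\in\HH^0(\omega^{c+2})$ be its leading term.

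Take $q'>c+1$. The map $\delta_2^*$ identifies $\fm/\fm^2$ with $\HH^0(\omega)$. So by \eqref{eq:noether} every nonzero $\eta\in\HH^0(\omega^{q'-1-c})$ is the leading term of $\delta_2^*x$ for some $x\in\fm^{q'-1-c}$. Multiplying \eqref{eq:vanish} by $w$ and using \eqref{eq:leading}, we find that $\eta\rho\,\xi_2^{q'}=0$ for all such $\eta$. By Serre duality $\rho\,\xi_2^{q'}=0$, which contradicts Lemma~\ref{lem:tight} for large $q'$. Thus $W_2\subset W_1$, and these irreducible surfaces are equal.
\end{proof}

\begin{Lemma}\label{lem:prym}
If the conclusion of Lemma~\ref{lem:surface} holds, then $y_1$ and $y_2$ are Frobenius equivalent.
\end{Lemma}

\begin{proof}
Put $\epsilon_j=\iota_j\delta_j$ and let $W$ be their common image. Choose a nontrivial $\gamma\in P$, and let $\nu$ be the endomorphism $1+\gamma+\dots+\gamma^{\ell-1}$ of $A$. The curves $D_j=X^{(j)}/\langle\gamma\rangle$ have the same genus $g'\ge2$, and $X^{(j)}$ has genus $\ell(g'-1)+1$. The map $\nu\epsilon_j$ factors as
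\[
S_j\longrightarrow D_j\times D_j\longrightarrow\Jac(D_j)\longrightarrow A,
\]
where the outer maps are finite and the middle one is the difference map.

The only curve contracted by the difference map is the diagonal. Indeed, any other would give a nonzero translation preserving $D_j\subset\Jac(D_j)$. This would be an automorphism without fixed points acting trivially on the Jacobian, contrary to the Lefschetz formula. So the irreducible curves in $S_j$ killed by $\nu\epsilon_j$ are the graphs of the powers of $\gamma$.

The image $B$ of the map $x\mapsto\epsilon_1(\gamma x,x)$ is an irreducible curve in $W\cap\ker\nu$. By the above, it is also the image of $x\mapsto\epsilon_2(\gamma^ix,x)$ for some $i$. Both maps are $P$-equivariant, because $P$ is abelian. They lift to equivariant maps $X^{(j)}\to\widetilde B$ to the normalization of $B$.

The differences of points of $B$ generate $\iota_1(\gamma-1)J_1$, which has dimension $(\ell-1)(g'-1)$. So the genus of $\widetilde B$ is at least this number. If $X^{(j)}\to\widetilde B$ had separable degree at least $2$, the Hurwitz formula would give
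\[
\ell(g'-1)\ge2(\ell-1)(g'-1)-2,
\]
which is false for $\ell\ge5$. Both maps are therefore purely inseparable. Hence $\widetilde B$ is equivariantly isomorphic to a Frobenius twist of $X^{(1)}$ and to a Frobenius twist of $X^{(2)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rel}]
Let $V/\F_p$ be the scheme of quadruples $(y_1,\xi_1,y_2,\xi_2)$ with $\xi_1,\xi_2\ne0$, and let $V_m\subset V$ be the locus where the two pairs agree to level $m$. After a surjective base change of finite type, the covers $X^{(j)}$ and all their $\ell^m$-torsion line bundles exist in families. Agreement to level $m$ is then a finite Boolean combination of conditions on the ranks of maps of vector bundles. So $V_m$ is constructible, by Chevalley's theorem.

Let $F_m\subset V$ be the closed set where $\Fr^ay_1=\Fr^by_2$ for some $a,b\le m$. The constructible sets $V_m\setminus F_m$ decrease with $m$. Their intersection is empty, by Lemmas~\ref{lem:surface} and~\ref{lem:prym} applied to all geometric points of $V$. The constructible topology is compact, so $V_m\subset F_m$ for some $m$.
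\end{proof}

\section{Curves with prescribed $p$-power torsion}\label{sec:torsion}

We keep $h$, $P$ and $M$ as above and take $m$ as in Proposition~\ref{prop:rel}. Let $k=K^\sep$ and fix $t\in K\setminus K^p$. Call a field $\Omega\supset k$ \defi{admissible} if it is separably closed and has $t$ as a $p$-basis. The fields $k$ and $K_v^\sep$ are admissible. An admissible field carries the derivation $\partial=d/dt$, with kernel $\Omega^p$, and is a separable extension of $k$. In particular $k$ is algebraically closed in $\Omega$. Moreover,
\begin{equation}\label{eq:closed}
\text{a $k$-scheme of finite type with an $\Omega$-point has a $k$-point,}
\end{equation}
because the Zariski closure of the $\Omega$-point is generically smooth over $k$.

A point $y\in M(\Omega)$ gives a tower \eqref{eq:tower} over $\Omega$. We write $X_m(y)$ for its top curve and $\Gamma(y)$ for the Galois group of $X_m(y)\to Y$, which comes with a surjection onto $P$. Fix $n\ge1$, a finite group $\Gamma$ with a surjection onto $P$, and a finite commutative $k$-group scheme $G$ with an action of $\Gamma$.

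\begin{Definition}
A point $y\in M(\Omega)$, with $\Omega$ admissible, \defi{realizes} $(\Gamma,G)$ if there are an isomorphism $\Gamma(y)\simeq\Gamma$ over $P$ and an equivariant isomorphism $\Jac(X_m(y))[p^n]\simeq G_\Omega$.
\end{Definition}

\begin{Proposition}\label{prop:realize}
Suppose $(\Gamma,G)$ is realized by a point $y\in M(\Omega)\setminus\Fr^nM(\Omega)$. Then $y$ lies in $M(k)$, it realizes $(\Gamma,G)$ over $k$, and it is the only realization over any admissible field.
\end{Proposition}

\begin{proof}
Let $e\ge0$ be the least integer such that some realization, over some admissible $\Omega_0$, lies outside $\Fr^{e+1}M(\Omega_0)$. Then $e<n$, and every realization over an admissible field $\Omega$ has the form $\Fr^ez$ with $z\in M(\Omega)$. Apply Lemma~\ref{lem:untwist} below to $G[p^{e+1}]$. It provides a single $k$-group scheme $G'$ with $\Gamma$-action such that, for all these $z$, there is an equivariant isomorphism
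\begin{equation}\label{eq:BT1}
\Jac(X_m(z))[p]\simeq G'_\Omega.
\end{equation}
In particular $G'$ is a truncated Barsotti-Tate group of level one.

We use the following facts from Dieudonn\'e theory \cite[Chapters 2--4]{BBM}; see also \cite[\S4]{Illusie}. To such a group over a field with a finite $p$-basis are attached a vector space $\mathbb D$ with a connection $\nabla$ and an exact sequence
\[
0\to(\Lie G')^*\to\mathbb D\to\Lie(G')^D\to0,
\]
where $(G')^D$ is the Cartier dual. These are functorial and commute with base change. For the $p$-torsion of an abelian variety they are the first de Rham cohomology, the Gauss-Manin connection and the Hodge filtration. The linear map $(\Lie G')^*\to\Lie(G')^D$ induced by $\nabla_\partial$ is an element
\[
\kappa\in\Lie G'\otimes_k\Lie(G')^D.
\]
Let $\Phi$ be the tensor product of the $p$-th power operations on the two Lie algebras. Let $H=\ker(\Gamma\to P)$ act on the first factor, and for $\chi\in\Hom(H,k^\times)$ let $\kappa_\chi$ be the $\chi$-component of $\kappa$. Define $\Rel_i(\chi)\subset k^{i+1}$ to be the space of linear relations among the vectors $\Phi^j(\kappa_{\chi^{p^{i-j}}})$, $0\le j\le i$. These spaces depend only on $G'$ and its $\Gamma$-action.

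Now take $z\in M(\Omega)$ as above, with tower $X_m\xrightarrow{\pi}X\to Y$, and let $E$ be an algebraic closure of $\Omega$. Let $\xi$ be the tangent vector at $z$ obtained by applying $\partial$ to its coordinates. It is the Kodaira-Spencer class of $Y$, and it vanishes exactly when $z\in\Fr M(\Omega)$. Its pullbacks are the Kodaira-Spencer classes of $X$ and $X_m$. Write $\pi_*\cO=\bigoplus_\chi L_\chi$. Then $\chi\mapsto L_\chi$ is a $P$-equivariant isomorphism $\Hom(H,k^\times)\simeq\Pic(X_E)[\ell^m]$.

Under \eqref{eq:BT1} both Lie algebras become $\HH^1(X_m,\cO)=\bigoplus_\chi\HH^1(X,L_\chi)$, and the $p$-th power operations become Frobenius \cite[\S15]{Mumford}. The Gauss-Manin connection induces cup product with the Kodaira-Spencer class \cite[\S1.4]{Katz72}. So, up to a universal sign, $\kappa$ becomes the form $(\alpha,\beta)\mapsto\langle\xi,\Tr_\pi(\alpha\beta)\rangle$ on $\HH^0(X_m,\omega)$. Hence $\kappa_\chi=\pm|H|\,\kappa_{L_\chi}$. The constant $\pm|H|$ lies in $\F_p^\times$, and we conclude that
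\begin{equation}\label{eq:rational}
\Rel_i(L_\chi)=\Rel_i(\chi)\otimes_kE\qquad\text{for all $i$ and $\chi$.}
\end{equation}

By \eqref{eq:noether} with $j=2$, we have $\xi\neq0$ if and only if $\Rel_0(\cO)=0$. By \eqref{eq:rational} this condition is the same for all realizations, and by the choice of $e$ it holds for one of them. Thus $\xi\ne0$ for all of them.

Let $\sigma$ be an automorphism of $E$ over $k$. By \eqref{eq:rational},
\[
\Rel_i(\sigma L_\chi)=\sigma\Rel_i(L_\chi)=\Rel_i(L_\chi).
\]
So $(z,\xi)$ and $(\sigma z,\sigma\xi)$ agree to level $m$, and $z$ and $\sigma z$ are Frobenius equivalent by Proposition~\ref{prop:rel}. Choose an affine open subset of $M$ containing $z$, with coordinates over $\F_p$. If a coordinate $x$ of $z$ were transcendental over $k$, we could take $\sigma x=x+1$ and obtain the impossible equation $x^{p^a}=(x+1)^{p^b}$. Hence $z\in M(k)$. By \eqref{eq:closed}, applied to the scheme of equivariant isomorphisms, $\Fr^ez$ realizes $(\Gamma,G)$ over $k$.

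Finally, let $\Fr^ez_1$ and $\Fr^ez_2$ be two realizations. We now know that both are realizations over $k$. By \eqref{eq:rational} the pairs $(z_1,\xi_1)$ and $(z_2,\xi_2)$ agree to level $m$, so $\Fr^az_1=\Fr^bz_2$ for some $a,b$. The map $\Fr$ is injective on $M(k)$, and neither $z_j$ lies in its image. Therefore $a=b$ and $z_1=z_2$.
\end{proof}

It remains to supply the lemma that removes Frobenius twists. Its second step is a version of Drinfeld's rigidity argument \cite[\S1.1]{Katz81}.

\begin{Lemma}\label{lem:untwist}
Let $G$ be a finite commutative $k$-group scheme with $\Gamma$-action, and let $e\ge0$. There is a finite commutative $k$-group scheme $G'$ with $\Gamma$-action having the following property. If $B$ is an abelian variety with $\Gamma$-action over an admissible field $\Omega$, and $B^{(p^e)}[p^{e+1}]\simeq G_\Omega$ equivariantly, then $B[p]\simeq G'_\Omega$ equivariantly.
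\end{Lemma}

\begin{proof}
We may assume that some such $B$ exists. Consider commutative group schemes $G_0$ with $\Gamma$-action, equipped with a basis of $\cO(G_0)$ and an equivariant isomorphism $G_0^{(p^e)}\simeq G$. In terms of structure constants and matrices, these are parametrized by a $k$-scheme of finite type. It has a point over an admissible field, so by \eqref{eq:closed} there is such a $G_0$ over $k$. Put $G'=G_0[p]$.

Now let $B/\Omega$ be as in the statement, and let $\Omega'=\Omega^{1/p^e}$. An isomorphism between the $p^e$-th Frobenius twists is the same as an isomorphism over $\Omega'$. So we have an equivariant isomorphism $\psi\colon B[p^{e+1}]_{\Omega'}\to(G_0)_{\Omega'}$. Let $u$ be the difference of its two pullbacks to $R=\Omega'\otimes_\Omega\Omega'$. Then $u$ vanishes modulo the kernel $I$ of multiplication $R\to\Omega'$.

The $p^e$-th power map of $R$ factors through $R/I$, so $u^{(p^e)}=0$. Writing $F$ and $V$ for Frobenius and Verschiebung, we get $u\circ[p^e]=V^e\circ u^{(p^e)}\circ F^e=0$. Since $[p^e]\colon B[p^{e+1}]\to B[p]$ is faithfully flat, $u$ vanishes on $B[p]$. By flat descent the isomorphism $B[p]_{\Omega'}\to G'_{\Omega'}$ induced by $\psi$ is defined over $\Omega$.
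\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Let $Y$ be the curve attached in the introduction to a hyperbolic curve $U$ of type $(g,r)$. It is ramified above every puncture of $U$. Indeed, the maximal abelian cover of exponent $\ell$ is ramified at every puncture as soon as there are at least two, and if $r=1$ the first cover has $\ell^{2g}$ punctures. So $U$ is geometrically the complement of the branch locus in the quotient of $Y$ by the covering group. By the Hurwitz formula the genus $h$ of $Y$ depends only on $(g,r,\ell)$, and $h\ge2$ because $2g-2+r(1-1/\ell)>0$. Take $m=m(h,p,\ell)$ from Proposition~\ref{prop:rel}.

Write $\bT=(\Pi,G)$ and $\Lambda=\ker(\Pi\to G_K)$. Let $\Gamma$ be the Frattini subgroup of the Frattini subgroup of $\Lambda$, and identify the Frattini quotient of $\Gamma$ with $P$. The group $\Pi$ acts on $\Gamma$ and on $P$ by conjugation. For each $v\in\Sigma$ fix an isomorphism $\bT_{K_v}\simeq\bT_{m,n}(U_v)$. It carries $\Gamma$ to the Galois group of $X_m$ over the curve $Y_v$ attached to $U_v$. So it makes $Y_v$ into a point $y_v\in M(K_v^\sep)$ which realizes $(\Gamma,G)$.

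Suppose $y_v\in\Fr^nM(K_v^\sep)$. Then $Y_v=Y_0^{(p^n)}$ for a curve $Y_0$, and the action of $\Lambda$ comes from $Y_0$, whose automorphism scheme is \'etale. Passing to the quotient shows that $U_v$ is a $p^n$-th twist. By hypothesis this fails for some $v$. Proposition~\ref{prop:realize} therefore shows that all the $y_v$ are equal to one point $y\in M(k)$, the unique realization of $(\Gamma,G)$. Let $Y/k$ now denote the corresponding curve.

Let $\pi\in\Pi$ have image $\sigma\in G_K$. It gives an isomorphism $G^\sigma\to G$ taking the action of $\gamma\in\Gamma$ to that of $\pi\gamma\pi^{-1}$. Hence the conjugate curve $Y^\sigma$, with its level structure composed with the action of $\pi$ on $P$, also realizes $(\Gamma,G)$. By uniqueness it defines the point $y$. In other words, there is a $\sigma$-semilinear automorphism $a_\pi$ of $Y$ which acts on $\pi_1(Y)^{\textup{ab}}/\ell=P$ as $\pi$ does. Curves with level structure have no nontrivial automorphisms, so $a_\pi$ is unique, and $\pi\mapsto a_\pi$ is an action of $\Pi$.

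This action is continuous. For if $y\in M(K')$ with $K'/K$ finite separable, and $\pi$ acts trivially on $K'$ and on $P$, then $a_\pi$ is the Galois action coming from the model of $Y$ over $K'$. Thus $G_K=\Pi/\Lambda$ acts continuously and semilinearly on the projective curve $Y/\Lambda$, preserving the branch locus. By Galois descent the complement of the branch locus comes from a curve $U/K$.

For $v\in\Sigma$, the natural action of $\Pi\times_{G_K}G_{K_v}$ on $Y_v=Y_{K_v^\sep}$ induces the conjugation action on $P$. By the same uniqueness it agrees with the action obtained from $\pi\mapsto a_\pi$. Taking quotients gives $U_v\simeq U_{K_v}$.
\end{proof}

\begin{Remark}\label{rem:Ag}
The covers cannot be omitted from Theorem~\ref{thm:uniform}. Let $C$ be a nonisotrivial curve of genus $2$ over $K_v$ with good ordinary reduction, and let $\mathbf q\neq1$ be the Serre-Tate parameter of its Jacobian \cite{Katz81}. For $a\in\Z_p^\times$, act on the $p$-divisible group of the special fibre by $a$ on the multiplicative part and by $a^{-1}$ on the \'etale part. This preserves the polarization, and shows that the principally polarized deformations with parameters $\mathbf q^{a^2}$ all have isomorphic torsion subgroup schemes. They are Jacobians, and they fall into uncountably many geometric isomorphism classes. So most of them are not defined over any algebraic extension of $K$.
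\end{Remark}

\begin{proof}[Proof of Theorem~\ref{thm:Mg}]
If $C$ exists, the data $\bT_{m,n}(C)$ show that $(C_v)_v$ survives flat descent. Conversely, choose $v$ with $C_v$ nonisotrivial and put $\Omega=K_v^\sep$. With a level $\ell$ structure, $C_v$ defines an $\Omega$-point of the moduli scheme for genus $g$. Some coordinate of this point lies outside $\overline{\F}_p=\bigcap_n\Omega^{p^n}$. So $C_v$ is not a $p^n$-th twist for large $n$, and Theorem~\ref{thm:uniform} applies with $r=0$ and $\Sigma$ the set of all places.
\end{proof}

\begin{Remark}
Let $V$ be a $K$-variety carrying a family of smooth projective curves of genus $g\ge2$ such that $V\to\cM_{g,K}$ is quasi-finite. Consider an adelic point of $V$ whose fibres survive flat descent and are not all isotrivial. By Theorem~\ref{thm:Mg} it lies over a single $K$-point of the coarse moduli space, hence in a finite subscheme of $V$. This is the counterpart of \cite[Proposition 2.3]{CV} for such varieties, in any dimension, and it requires no map from $V$ to an abelian variety.
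\end{Remark}

\begin{thebibliography}{BBM82}

\bibitem[AV92]{AV} D. Abramovich and J. F. Voloch, \emph{Toward a proof of the Mordell-Lang conjecture in characteristic $p$}, Internat. Math. Res. Notices (1992), no.~5, 103--115.

\bibitem[BBM82]{BBM} P. Berthelot, L. Breen and W. Messing, \emph{Th\'eorie de Dieudonn\'e cristalline II}, Lecture Notes in Math. 930, Springer, 1982.

\bibitem[Cre25]{Creutz} B. Creutz, \emph{Adelic Mordell-Lang and the Brauer-Manin obstruction}, arXiv:2510.25931.

\bibitem[CV23]{CV} B. Creutz and J. F. Voloch, \emph{The Brauer-Manin obstruction for nonisotrivial curves over global function fields}, with an appendix by D. R\"ossler, arXiv:2308.13075.

\bibitem[DM69]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[HP16]{HP} C. D. Hacon and Zs. Patakfalvi, \emph{Generic vanishing in characteristic $p>0$ and the characterization of ordinary abelian varieties}, Amer. J. Math. \textbf{138} (2016), 963--998.

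\bibitem[Ill85]{Illusie} L. Illusie, \emph{D\'eformations de groupes de Barsotti-Tate (d'apr\`es A. Grothendieck)}, Ast\'erisque \textbf{127} (1985), 151--198.

\bibitem[Kat72]{Katz72} N. M. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972), 1--118.

\bibitem[Kat81]{Katz81} N. M. Katz, \emph{Serre-Tate local moduli}, Surfaces alg\'ebriques, Lecture Notes in Math. 868, Springer, 1981, 138--202.

\bibitem[Mum70]{Mumford} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[OS80]{OS} F. Oort and J. Steenbrink, \emph{The local Torelli problem for algebraic curves}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem[PVZ16]{PVZ} S. Patrikis, J. F. Voloch and Yu. G. Zarhin, \emph{Anabelian geometry and descent obstructions on moduli spaces}, Algebra Number Theory \textbf{10} (2016), 1191--1219.

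\bibitem[PV10]{PV} B. Poonen and J. F. Voloch, \emph{The Brauer-Manin obstruction for subvarieties of abelian varieties over function fields}, Ann. of Math. (2) \textbf{171} (2010), 511--532.

\bibitem[Ray82]{Raynaud} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[SD73]{SD} B. Saint-Donat, \emph{On Petri's analysis of the linear system of quadrics through a canonical curve}, Math. Ann. \textbf{206} (1973), 157--175.

\bibitem[Sto07]{Stoll} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory \textbf{1} (2007), 349--391.

\bibitem[Tam04]{Tamagawa} A. Tamagawa, \emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J. Algebraic Geom. \textbf{13} (2004), 675--724.

\end{thebibliography}
\end{document}
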